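\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\id}{\mathit{id}}
\newcommand{\heavy}{\mathit{heavy}}
\newcommand{\parent}{\mathit{parent}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\hr}{\mathit{hr}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\Visit}{\mathtt{Visit}}

\title{A short proof of optimal adjacency labeling for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alstrup, Dahlgaard and Knudsen
[FOCS'15] that forests on $n$ nodes have adjacency labels of $\log_2 n+O(1)$
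bits, and hence an induced-universal graph on $O(n)$ nodes. As in their
theorem, the labels are unique, encoding takes linear time, and decoding takes
constant time without knowledge of $n$.

The ids come from one depth-first traversal with a counter that is rounded up
at every step. One convergent series bounds the largest id, the numbers stored
in a label, and the encoding time.
\end{abstract}

\section{Introduction}

In an \emph{adjacency labeling scheme}, each node of a graph receives a bit
string, its \emph{label}, and two labels must suffice to tell whether their
nodes share an edge. The labels are \emph{unique} if they are distinct within
each graph. In a rooted forest on $n$ nodes, for instance, a node can hold its
own number and the number of its parent, which takes about $2\log n$
bits.\footnote{All logarithms are binary.}

Kannan, Naor and Rudich~\cite{KNR} observed that unique $k$-bit labels for a
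family of graphs amount to an \emph{induced-universal graph} on $2^k$ nodes,
that is, a graph in which every member of the family occurs as an induced
subgraph. Its nodes are the labels, and its edges are the pairs declared
adjacent. Thus a universal graph of linear size leaves room for only a
constant number of bits beyond $\log n$. Table~\ref{tab:history} shows how
this bound was reached for forests.

\begin{table}[htbp]
\centering
\begin{tabular}{l|l|l}
\toprule
\bf Family & \bf Label size & \bf Source\\
\midrule
Forests & $2\log n+O(1)$ & Kannan, Naor, Rudich~\cite{KNR}\\
Forests & $\log n+\log\log n+O(1)$ & Chung~\cite{Chung}\\
Bounded degree forests & $\log n+O(1)$ & Chung~\cite{Chung}\\
Forests & $\log n+O(\log^* n)$ & Alstrup, Rauhe~\cite{AR}\\
Caterpillars & $\log n+O(1)$ & Bonichon, Gavoille, Labourel~\cite{BGL}\\
Bounded depth trees & $\log n+O(1)$ & Fraigniaud, Korman~\cite{FK}\\
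Forests & $\log n+O(1)$ & Alstrup, Dahlgaard, Knudsen~\cite{ADK}\\
\bottomrule
\end{tabular}
\caption{Adjacency labels for forests on $n$ nodes.}
\label{tab:history}
\end{table}

We give a simpler proof of the last result, including its time bounds.

\begin{theorem}[\cite{ADK}]\label{thm:main}
Forests on $n$ nodes admit unique adjacency labels of $\log n+O(1)$ bits. On a
word-RAM, the labels can be computed in $O(n)$ time, and a decoder that is not
given $n$ can test adjacency in $O(1)$ time.
\end{theorem}

It follows that forests have induced-universal graphs on $O(n)$ nodes. As noted
in~\cite{ADK}, a reduction of Chung~\cite{Chung} then gives $O(n^k)$ nodes for
graphs of fixed arboricity $k$.

\subsection{Comparison with the original proof}

The closest earlier proof, and the only one we know, is that of Alstrup,
Dahlgaard and Knudsen. We keep several of their ideas. The tree is split into
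heavy paths. Large nodes get ids with many trailing zeros, and omitting these
makes room for other data. Light children are grouped into doubly exponential
size classes, with one interval of ids per class. Sizes are smoothed along
heavy paths (here in one direction only), so that a node can compute the id of
its heavy child. Three parts of their proof are no longer needed.

\paragraph{The weight assignment and its analysis}
In~\cite{ADK}, interval lengths are $(1+\varepsilon)$-approximations, and a
separate recursion computes the space to reserve for each heavy path. The
errors multiply from level to level, and the induction that controls them is
the main technical part of that paper. We round the id of a node and all its
interval boundaries to multiples of the same power of two, which is fixed in
advance. Nothing has to be reserved, and the losses simply add up
(Lemma~\ref{lem:span}).

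\paragraph{Restricted light depth}
This notion, with three supporting lemmas, is used in~\cite{ADK} to tell
children from deeper descendants. We define ranks that drop strictly below
every light edge, and let each node store the rank of its parent, capped at a
value it can afford. One inequality then rules out the deeper descendants
(Lemma~\ref{lem:parent}).

\paragraph{A separate analysis of the encoding time}
For their time bound, the authors of~\cite{ADK} count the nodes in each class.
We make a similar count for each rank (Lemma~\ref{lem:count}) and use it to
bound the ids. The time bound follows at once, since the encoder makes no more
steps than its counter does.

\subsection{Related labeling schemes}

Skipping ids during a traversal goes back at least to the ``traversal and
jumping'' method of~\cite{BGL}. Intervals with endpoints on a size-dependent
grid are used in~\cite{FK}. Dahlgaard, Knudsen and Rotbart~\cite{DKR} simplified
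ancestry labeling to one traversal with rounded interval lengths. The aligned
ids of~\cite{ADK} have since been applied to routing in trees~\cite{GJL} and to
adjacency in graphs of bounded treewidth~\cite{Rotbart}.

\section{Preliminaries}

\paragraph{Trees}
Given a forest on $n\ge1$ nodes, join a new root to one node of each component.
We label the resulting tree $T$, which has $n+1$ nodes, and discard the label
of the root. We write $T_u$ for the set consisting of $u$ and its descendants.

\paragraph{Heavy and light children}
Following Sleator and Tarjan~\cite{ST}, every non-leaf $u$ selects one child
with a largest subtree as its \emph{heavy child}, $\heavy(u)$. Its other
children are \emph{light}. The root and all light children are called
\emph{apex nodes}. The \emph{light subtree} $T^\ell_u$ consists of $u$ and the
subtrees of its light children. If $v$ is a light child of $u$, then
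\begin{equation}\label{eq:light}
    |T_u|>2|T_v| \qquad\text{and}\qquad |T^\ell_u|>|T_v| .
\end{equation}

\paragraph{Bit strings and words}
Concatenation is written $\circ$. We use a word-RAM with words of
$\Omega(\log n)$ bits, so a label fills $O(1)$ words. Arithmetic, shifts and
bitwise operations take constant time. So does finding the highest or the
lowest set bit of a word~\cite{FW}, and hence computing $\floor{\log x}$.

\paragraph{Rounding}
For integers $x\ge0$ and $j\ge1$, let $\nxt(x,j)$ be the least multiple of
$2^{\,j-2\floor{\log j}}$ that is strictly greater than $x$. The exponent is
non-negative, since $2^c\ge 2c$ for all integers $c\ge0$.

\section{A simple scheme for general trees}

We give every node $u$ a rank and an id. The label of $u$ will reveal
\begin{itemize}
    \item the rank and the id of $u$, and those of its heavy child;
    \item a few intervals that together hold the ids below its light edges;
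    \item the rank of its parent, unless this is much larger than its own.
\end{itemize}
For a node of rank $r$, the id and the interval boundaries will be multiples of
a power of two close to $2^r/r^2$. This saves about $r-2\log r$ bits in the id,
and the rest of the label needs only $O(\log^2 r)$ bits. There will be
$O(n/2^r)$ such nodes, so that rounding skips only $O(n)$ ids over all ranks.

\subsection{Ranks and classes}

\begin{definition}\label{def:rank}
The \emph{weight} of a node $u$ is
\[
    w(u)=\begin{cases}
        |T_u| & \text{if $u$ is an apex node,}\\
        \min\{|T_u|,\,2|T^\ell_u|\} & \text{otherwise.}
    \end{cases}
\]
Let $b(u)$ be the integer with $2^{b(u)-1}\le w(u)<2^{b(u)}$. From the leaves
upwards, define the \emph{rank}
\[
    r(u)=\max\{b(u),\ \hr(u)-1\},
\]
where $\hr(u)=r(\heavy(u))$, or $\hr(u)=0$ if $u$ is a leaf. The \emph{class}
of $u$ is $c(u)=\floor{\log r(u)}$.
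\end{definition}

Ranks are positive, and class $c$ comprises the $2^c$ ranks in
$[2^c,2^{c+1})$. As $w(u)\ge|T^\ell_u|$, we have
\begin{equation}\label{eq:rank}
    |T^\ell_u|<2^{r(u)} \qquad\text{and}\qquad \hr(u)\le r(u)+1 .
\end{equation}
We need two more facts: ranks drop below light edges, and high ranks are rare.

\begin{lemma}\label{lem:drop}
If $v$ is a light child of $u$ and $z\in T_v$, then $r(z)\le r(v)<r(u)$.
\end{lemma}
\begin{proof}
Every $z\in T_v$ has $w(z)\le|T_v|=w(v)$, and so $b(z)\le b(v)$. Induction from
the leaves gives $r(z)\le b(v)$, and in particular $r(v)=b(v)$.
By~\eqref{eq:light} we have $w(u)>2w(v)$, so $r(u)\ge b(u)>b(v)$.
\end{proof}

\begin{lemma}\label{lem:count}
For every node $t$ and every $j\ge1$, at most $12|T_t|/2^j$ nodes of $T_t$ have
rank $j$.
\end{lemma}

The proof of Lemma~\ref{lem:count} is a short disjointness argument, given in
Section~\ref{sec:count}.

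\subsection{Assigning ids}

We set a global counter $x$ to $0$ and run Algorithm~\ref{alg:visit} on the
root. A node $u$ advances the counter $c(u)+2$ times. We call the values it
records, $x_0(u)<\dots<x_{c(u)+1}(u)$, its \emph{marks}, and we let
$\id(u)=x_0(u)$. The counter strictly increases, so the ids are distinct and
positive.

\begin{algorithm}[htbp]
    \caption{$\Visit(u)$}
    \label{alg:visit}
    \DontPrintSemicolon
    $x\gets\nxt(x,r(u))$; \quad $x_0(u)\gets x$\;
    \For{$i=0,\dots,c(u)$}{
        call $\Visit(v)$ for each light child $v$ of $u$ with $c(v)=i$\;
        $x\gets\nxt(x,r(u))$; \quad $x_{i+1}(u)\gets x$\;
    }
    if $u$ is not a leaf, call $\Visit(\heavy(u))$\;
\end{algorithm}

By Lemma~\ref{lem:drop}, the light children of $u$ have class at most $c(u)$.
Hence every node is visited exactly once.

\begin{lemma}\label{lem:span}
The call $\Visit(t)$, with its recursive calls, raises the counter by at most
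$72|T_t|$.
\end{lemma}
\begin{proof}
A node of rank $j$ and class $c$ advances the counter $c+2$ times, each time by
at most $2^j/4^c$. By Lemma~\ref{lem:count}, the nodes of rank $j$ in $T_t$
together contribute at most $12|T_t|(c+2)/4^c$. There are $2^c$ ranks in class
$c$, so the total is at most
\[
    12|T_t|\sum_{c\ge0}\frac{c+2}{2^c}=72|T_t| . \qedhere
\]
\end{proof}

\subsection{The labels}

Fix a node $u$, and write $c=c(u)$ and $k=r(u)-2c$. All marks of $u$ are
multiples of $2^k$, so the offsets
\[
    d_i=\frac{x_i(u)-\id(u)}{2^k},\qquad i=1,\dots,c+1,
\]
are integers. The \emph{capped parent rank} of $u$ is
\[
    \pr(u)=\min\{r(\parent(u)),\ 2^{c+1}\},
\]
with $\pr(u)=0$ for the root. Let $[y]$ denote the number $y$ written with
exactly $2c+7$ bits. We give $u$ the label
\[
    \ell(u)=\bigl(\id(u)/2^k\bigr)\circ[d_1]\circ\dots\circ[d_{c+1}]
            \circ[r(u)]\circ[\hr(u)]\circ[\pr(u)]\circ 1\circ 0^c ,
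\]
where the first number is written in binary without leading zeros, and $0^c$ is
a string of $c$ zeros.

Each bracketed number fits in its field. The last three are at most $2^{c+1}$,
using~\eqref{eq:rank} for $\hr(u)$. Between the first and the last mark of $u$,
the counter is advanced $c+1$ times by $u$, and otherwise only during the
visits to the light children of $u$. Lemma~\ref{lem:span} and~\eqref{eq:rank}
therefore give
\[
    d_i\le c+1+\frac{72|T^\ell_u|}{2^k}<c+1+72\cdot4^c<2^{2c+7}.
\]

The label can be parsed without knowing $n$. Its number of trailing zeros is
$c$, which locates all $c+4$ fields from the right. The field $r(u)$ gives $k$,
the remaining prefix gives $\id(u)$, and $x_i(u)=\id(u)+2^kd_i$. Since the ids
are distinct, the labels are unique.

\paragraph{Label size}
By Lemma~\ref{lem:span} we have $\id(u)\le72(n+1)<2^8n$. Since $k\ge2^c-2c$,
\begin{align*}
    |\ell(u)| &\le(\log n+9-k)+(c+4)(2c+7)+(c+1)\\
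              &\le\log n+\bigl(2c^2+18c+38-2^c\bigr).
\end{align*}
The last parenthesis is bounded above by an absolute constant: over the
integers $c\ge0$ its maximum is $154$, attained at $c=6$. We have not tried to
make this constant small.

\subsection{Decoding}

Two nodes are adjacent exactly when one is a child of the other. The decoder
applies the following tests in both directions. They use only values that can
be read from the two labels.

\begin{lemma}\label{lem:parent}
Let $u$ and $v$ be nodes of $T$, and let $i=c(v)$.
\begin{enumerate}
    \item $v$ is the heavy child of $u$ if and only if $\hr(u)>0$ and
          $\id(v)=\nxt\bigl(x_{c(u)+1}(u),\hr(u)\bigr)$.
    \item $v$ is a light child of $u$ if and only if
    \[
        i\le c(u),\qquad x_i(u)<\id(v)<x_{i+1}(u),\qquad\text{and}\qquad
        \pr(v)=\min\{r(u),2^{i+1}\}.
    \]
\end{enumerate}
\end{lemma}
\begin{proof}
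The node $u$ has a heavy child exactly when $\hr(u)>0$. In that case the step
of the counter that follows the last mark of $u$ assigns the id of this child,
which is therefore $\nxt(x_{c(u)+1}(u),\hr(u))$. As ids are distinct, the first
claim follows.

A light child of $u$ satisfies the three conditions of the second claim by
Lemma~\ref{lem:drop} and the construction. Conversely, suppose that $v$
satisfies them. The first two show that $v\in T_{v'}$ for a light child $v'$ of
$u$ with $c(v')=i$. If $v\ne v'$, then $\parent(v)\in T_{v'}$. Now
Lemma~\ref{lem:drop} and $r(v')<2^{i+1}$ give
\[
    \pr(v)\le r(\parent(v))\le r(v')<\min\{r(u),2^{i+1}\},
\]
contrary to the third condition. Hence $v=v'$.
\end{proof}

\section{Proof of the counting bound}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $m=|T_t|$, and let $N_j$ be the number of nodes of rank $j$ in $T_t$. We
first count those with $r(u)=b(u)=j$. Their weights lie in $[2^{j-1},2^j)$.
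\begin{itemize}
    \item The apex nodes among them have subtree sizes in $[2^{j-1},2^j)$.
          By~\eqref{eq:light}, none of them is a proper descendant of another.
          Their subtrees are thus disjoint, and there are at most $2m/2^j$ of
          them.
    \item The others have $|T^\ell_u|\ge w(u)/2\ge2^{j-2}$. The light subtrees
          of two distinct nodes meet only if one node lies in the subtree of a
          light child of the other, and then their ranks differ by
          Lemma~\ref{lem:drop}. So these light subtrees are disjoint, and there
          are at most $4m/2^j$ of them.
\end{itemize}
Every remaining node of rank $j$ has a heavy child of rank $j+1$, and distinct
nodes have distinct heavy children. Hence $N_j\le6m/2^j+N_{j+1}$. Since $N_i=0$
for large $i$, we get $N_j\le\sum_{i\ge j}6m/2^i=12m/2^j$.
\end{proof}

\section{Running time}

\subsection{Encoding time}
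One bottom-up pass computes subtree sizes, heavy children, ranks and classes in
$O(n)$ time. Each node $u$ then distributes its light children into $c(u)+1$
lists, records $c(u)+2$ marks and packs $c(u)+4$ fields. This takes constant
time per child and per mark. Every mark raises the counter, so by
Lemma~\ref{lem:span} there are at most $72(n+1)$ marks. The total time is
$O(n)$.

\subsection{Decoding time}
The lowest set bit of a label gives its class. After that, any one field is
extracted with a shift and a mask. The tests of Lemma~\ref{lem:parent} read a
constant number of fields and evaluate $\nxt$ once, so they take $O(1)$ time.
Theorem~\ref{thm:main} follows.

\end{document}
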